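\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}

\def\s{{\sigma}}
\def\alt{{\rm alt}}
\def\dalt{{\rm dalt}}
\def\sh{{\rm sh}}

\begin{document}
\title{Alternating numbers of torus knots with arbitrary braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the alternating number of all torus knots up to a factor that tends to $4/3$. The lower bound is the known one, given by $\tau$ and $\Upsilon$. The upper bound comes from two constructions of braid words. The first applies to every pair $(p,q)$ and has an explicit linear error term. The second shows that a full twist on $p\geq4$ strands asymptotically costs at most $(p-1)(p-2)/3$ crossing changes. On seven strands the cost lies between $9$ and $19/2$.
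\end{abstract}
\maketitle

\section{Introduction}
The \emph{alternating number} $\alt(K)$ of a knot $K$, due to Kawauchi~\cite{Kaw}, is the Gordian distance from $K$ to the set of alternating knots. Feller, Pohlmann and Zentner~\cite{FPZ} computed it for torus knots of braid index at most $4$. For higher braid index they asked for the cost of a full twist,
\[a_p=\lim_{n\to\infty}\frac{\alt(T_{p,i+np})}{n},\qquad \gcd(i,p)=1;\]
see~\cite[Section~5]{FPZ}. Our main result gives bounds for every braid index.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For all coprime integers $2\leq p<q$,
\[\frac{(p-2)(q-2)}4\leq\alt(T_{p,q})\leq\frac{(p+1)q}{3}+6p.\]
\item[(b)] For all $p\geq4$,
\[\left\lfloor\frac{(p-1)^2}{4}\right\rfloor\leq a_p\leq\frac{(p-1)(p-2)}3.\]
For $p\geq6$ the upper bound can be lowered by $\frac2{p-3}$. In particular, $9\leq a_7\leq\frac{19}2$ and $12\leq a_8\leq\frac{68}5$.
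\item[(c)] $\alt(T_{5,6})=4$.
\end{enumerate}
\end{thm}

Write $\upsilon(K)=\Upsilon_K(1)$ for the invariant of Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS}. By~\cite{FPZ}, $\tau+\upsilon$ is a lower bound for the alternating number, and it is attained for torus knots of braid index at most $4$. Parts (a) and (b) together show that it is never far off.

\begin{corollary}\label{cor:ratio}
For every $\varepsilon>0$, all but finitely many positive torus knots $K$ satisfy
\[\tau(K)+\upsilon(K)\leq\alt(K)\leq\left(\tfrac43+\varepsilon\right)\bigl(\tau(K)+\upsilon(K)\bigr).\]
\end{corollary}

The lower bounds in Theorem~\ref{thm:main} follow from known computations of $\Upsilon$. The upper bounds are new. Those in (a) and (b) rest on one observation. When a strand circles around a braid, it shifts that braid sideways by one position and back. These shifts can be timed so that no crossing of the encircled braid needs to be changed.

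We now compare with earlier work. Kanenobu~\cite{Kan} gave the first bounds for braid index $3$ and $4$. Baader, Feller, Lewark and Zentner~\cite{BFLZ} determined the alternating number up to an error of $2$ for braid index $6$. Jin, Lowrance, Polston and Zheng~\cite{JLPZ} did the same for braid index $5$, and they showed that $\alt(T_{5,6})\in\{4,5\}$. These results give $a_5=4$ and $a_6=6$, which part (b) recovers (for $p=6$ it uses their result as an input). For $p\geq7$, the published upper bounds that we know of are the one from the standard diagram and its refinement in~\cite[Theorem~1]{BFLZ}. Both are of order $pq/2$, and they give $a_7\leq21$ and a bound only slightly below it.

The upper bounds in (a) and (b) also hold for the \emph{dealternating number} $\dalt(K)\geq\alt(K)$, for which the crossing changes must produce an alternating diagram. They therefore hold for the Turaev genus as well~\cite{AK}.

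We do not obtain an exact formula. In particular, the question of~\cite{FPZ} whether $a_p=\lfloor(p-1)^2/4\rfloor$ remains open for $p\geq7$; see Section~\ref{sec:persp}.

\section{Lower bounds from $\tau$ and $\Upsilon$}
For coprime positive integers $p$ and $q$, put $\lambda(p,q)=\tau(T_{p,q})+\upsilon(T_{p,q})$. By~\cite[Corollary~3]{FPZ}, we have $\lambda(p,q)\leq\alt(T_{p,q})$.

\begin{prop}\label{prop:lower}
For coprime $2\leq p<q$,
\[\lambda(p,q)=\lambda(p,q-p)+\left\lfloor\frac{(p-1)^2}4\right\rfloor\quad\text{and}\quad\lambda(p,q)\geq\frac{(p-2)(q-2)}4.\]
\end{prop}
\begin{proof}
We have $\tau(T_{p,q})=(p-1)(q-1)/2$ by~\cite[Corollary~1.7]{OS}. Moreover,
\[\upsilon(T_{p,q})=\upsilon(T_{p,q-p})+\upsilon(T_{p,p+1})\quad\text{and}\quad\upsilon(T_{p,p+1})=-\lfloor p^2/4\rfloor\]
by~\cite[Proposition~2.2]{FK} and~\cite[Proposition~6.3]{OSS}. This gives the recursion.

The inequality is symmetric in $p$ and $q$, and it holds for the pairs $(1,q)$ with $q\geq2$. Replacing $q-p$ by $q$ increases its right-hand side by $p(p-2)/4\leq\lfloor(p-1)^2/4\rfloor$. So it follows by induction on $p+q$.
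\end{proof}

\section{Upper bounds from braid words}
We view a braid in $B_p$ as a motion of $p$ points in $\mathbb C$ with real parts $1,\dots,p$, and we read words from left to right. The generator $\s_i$ is the counterclockwise half twist. In a diagram of $\s_i$, the strand that moves to the right passes over. We regard $B_M$ as the subgroup of $B_p$ on the first $M$ strands. The knot $T_{p,q}$ is the closure of $\delta^q$, where $\delta=\s_1\cdots\s_{p-1}$, and $\Delta_p^2=\delta^p$ is the full twist.

Call a letter \emph{wrong} if it is $\s_i$ with $i$ even or $\s_i^{-1}$ with $i$ odd. Let $e(w)$ be the number of wrong letters in a word $w$. Inverting all wrong letters makes the closure of $w$ an alternating diagram, so
\begin{equation}\label{eq:wrong}
\alt(\widehat w)\leq\dalt(\widehat w)\leq e(w).
\end{equation}
This way of bounding $\dalt$ is taken from~\cite{AK,BFLZ,JLPZ}.

Let $\sh$ raise all indices by one, and put $\bar e(w)=e(\sh(w))$. Put
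\[L_M=\s_M\cdots\s_1,\qquad R_M=\s_1\cdots\s_M,\qquad J_M=L_MR_M,\]
with $J_0=1$. In $J_M$, strand $M+1$ circles once around the first $M$ strands, and $\Delta_{M+1}^2=J_M\Delta_M^2$. For $\gamma\in B_M$, the braid relations give $\gamma L_M=L_M\sh(\gamma)$ and $\sh(\gamma)R_M=R_M\gamma$. Hence
\begin{equation}\label{eq:slot}
\gamma J_M=L_M\,\sh(\gamma)\,R_M=J_M\gamma.
\end{equation}
In the middle expression, the even and odd letters of $\gamma$ have exchanged roles.

\subsection{Many full twists}
Let $W_p(n)$ be the minimum of $e(w)$ over all words $w$ for $\Delta_p^{2n}$. This is subadditive in $n$, so $\alpha_p=\lim_{n\to\infty}W_p(n)/n$ exists.

\begin{prop}\label{prop:rec}
For all $p\geq3$, we have $(p-2)\,\alpha_{p+1}\leq(p-3)\,\alpha_p+(p-1)(p-2)$.
\end{prop}

Let $O=\s_1\s_3\cdots$ and $E=\s_2\s_4\cdots$ be the products of the odd and of the even generators of $B_p$. We first write many full twists with few powers of $O$ and $E$. The device of collecting odd letters by commutation also appears in~\cite[Lemma~6]{BFLZ}.

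\begin{lemma}\label{lem:layers}
Let $p\geq3$, $k\geq1$ and $N=(p-2)k+1$. Then
\[\Delta_p^{2k}=O^{i_1}E^{j_1}\cdots O^{i_N}E^{j_N}\]
with positive exponents. If $p$ is even, we may take $i_2=\dots=i_N=1$.
\end{lemma}
\begin{proof}
The half twist $\Delta_p$ equals each of the two alternating products $OEO\cdots$ and $EOE\cdots$ with $p$ factors~\cite{BS}. So $\Delta_p=O\Gamma=\Gamma'O$, where $\Gamma=EOE\cdots$ has $p-1$ factors and $\Gamma'$ has the same factors in reverse order. Since $\Delta_p^2=O\Gamma\Gamma'O$ is central, we get $\Delta_p^2=O^2\Gamma\Gamma'$ and
\[\Delta_p^{2k}=O^{2k}(\Gamma\Gamma')^k.\]
In $(\Gamma\Gamma')^k$, two equal factors meet at each of the $2k-1$ junctions. After merging them, we have an alternating product of $2k(p-1)-(2k-1)=2N-1$ powers of $E$ and $O$, which begins and ends with $E$. If $p$ is even, then $\Gamma$ begins and ends with $E$, so only factors $E$ are merged.
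\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
With $k$ and $N$ as in Lemma~\ref{lem:layers}, equation~\eqref{eq:slot} gives
\[J_p^N\Delta_p^{2k}=\prod_{s=1}^N O^{i_s}\,L_p\,\sh(E^{j_s})\,R_p.\]
The words $O$ and $\sh(E)$ contain only odd generators. So the right-hand side has exactly $2\lfloor p/2\rfloor N$ wrong letters. For odd $p$, this is $(p-1)N$.

For even $p$, the word contains $N-1$ disjoint subwords $\s_pO\s_p$, one in each $R_pOL_p$. Write $O=O'\s_{p-1}$. Then $O'$ commutes with $\s_p$, and so
\[\s_pO\s_p=O'\s_{p-1}\s_p\s_{p-1}.\]
Each such substitution removes one wrong letter, which leaves $(p-1)N+1$ of them.

Now $\Delta_{p+1}^{2N}=(J_p^N\Delta_p^{2k})\,\Delta_p^{2(N-k)}$. For either parity of $p$, we obtain
\[W_{p+1}(N)\leq(p-1)N+1+W_p(N-k).\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Arbitrary torus knots}
The preceding argument needs many full twists. When $q$ is comparable to $p$, we instead cut the knot into arcs and place these on concentric tori.

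\begin{prop}\label{prop:all}
For coprime $p,q\geq2$, the braid $\delta^q\in B_p$ is conjugate to a word $w$ with $e(w)\leq\frac{(p+1)q}3+6p$.
\end{prop}

Fix integers $0=M_0<M_1<\dots<M_r=p$, and put $m_k=M_k-M_{k-1}$. We assume that $m_r=1$. We call the positions $M_{k-1}+1,\dots,M_k$ the \emph{$k$-th layer}. Let
\[\rho_k=J_{M_{k-1}}\,\s_{M_{k-1}+1}\s_{M_{k-1}+2}\cdots\s_{M_k-1}.\]
This braid lies in $B_{M_k}$ and commutes with $B_{M_{k-1}}$, so the $\rho_k$ commute with one another. Finally, put
\begin{equation}\label{eq:nk}
n_k=\lfloor M_kq/p\rfloor-\lfloor M_{k-1}q/p\rfloor.
\end{equation}

\begin{lemma}\label{lem:sort}
The braid $\delta^q$ is conjugate to $\rho_1^{n_1}\cdots\rho_r^{n_r}\kappa$ for a word $\kappa$ with the following property. Each of the indices $M_1,\dots,M_{r-1}$ occurs in $\kappa$ at most twice, and every other index occurs at most three times.
\end{lemma}
\begin{proof}
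Consider a colouring $\chi\colon\{1,\dots,p\}\to\{1,\dots,r\}$ that uses colour $k$ exactly $m_k$ times. We read its argument modulo $p$. Let $g_\chi$ be the positive permutation braid that starts with colour $k$ in the $k$-th layer, ends with colour $\chi(i)$ at position $i$, and has no crossings within a colour. In $g_\chi$, smaller colours pass over larger ones.

Let $k=\chi(1)$ and $\chi'(i)=\chi(i+1)$. Let $g\in B_{p-1}$ be the analogous braid for the sequence $\chi(2),\dots,\chi(p)$. Then
\[g_\chi=L_{M_{k-1}}\sh(g)\quad\text{and}\quad g_{\chi'}=\s_{M_k}\cdots\s_{p-1}\,g.\]
Since $\sh(g)\delta=\delta g$, we get $g_\chi\delta=L_{M_{k-1}}\delta g=\rho_k\,g_{\chi'}$. Iterating this gives
\[g_\chi\delta^qg_\chi^{-1}=\rho_{\chi(1)}\cdots\rho_{\chi(q)}\,\kappa,\qquad\text{where }\kappa=g_\psi g_\chi^{-1}\text{ and }\psi(i)=\chi(i+q).\]

We now choose $\chi$. The positions $x_j\equiv1+jq\pmod p$, for $j=1,\dots,p$, are distinct. Put $\chi(x_j)=k$ for $M_{k-1}<j\leq M_k$. The number of $t\in\{1,\dots,q\}$ with $t\equiv x_j$ is the number of multiples of $p$ in the interval $((j-1)q,jq]$. So $\rho_k$ occurs $n_k$ times in the product above.

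It remains to write down $\kappa$. Since $\psi(x_j)=\chi(x_{j+1})$, the colouring $\psi$ differs from $\chi$ only at the positions $x_{M_k}$. We have $\psi(x_{M_k})=k+1$ for $k<r$. At $x_p=1$ we have $\psi(x_p)=1$.

In $g_\chi$ and in $g_\psi$, give the label $j$ to the strand that ends at $x_j$. In both braids, smaller labels pass over larger ones. For $g_\psi$ this uses that strand $p$ has no crossings. Thus the strands of $\kappa$ lie at distinct constant heights. Consequently, any sequence of adjacent transpositions that realizes the permutation of $\kappa$ gives a word for $\kappa$, once the signs are chosen according to the heights.

We have to pass from the order sorted by $\psi$ to the order sorted by $\chi$. First move strand $p$ from position $1$ to position $p$. This uses every index once. Then, for $k=1,\dots,r-1$ in turn, move strand $M_k$ to the left, from the block of colour $k+1$ to its place in the block of colour $k$. At that moment the two blocks occupy the positions $M_{k-1}+1,\dots,M_{k+1}-1$. So the $k$-th move uses only indices $i$ with $M_{k-1}<i<M_{k+1}-1$, each at most once. The stated bounds follow.
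\end{proof}

Next we change coordinates within each layer. With $M=M_{k-1}$, put
\[H_k=\s_{M+2}\s_{M+4}\cdots,\qquad H_k'=\s_{M+1}\s_{M+3}\cdots,\qquad\theta_k=J_MH_kH_k',\]
where the indices in $H_k$ and $H_k'$ are less than $M_k$.

\begin{lemma}\label{lem:zigzag}
There is an $h\in B_p$ with $h\rho_kh^{-1}=\theta_k$ for all $k$, such that $h\s_i^{\pm1}h^{-1}$ has a word with at most $m_k$ wrong letters if $i=M_k$, and with at most one wrong letter if $i\notin\{M_1,\dots,M_{r-1}\}$.
\end{lemma}
\begin{proof}
Choose the base points $z_1,\dots,z_p$, with ${\rm Re}\,z_i=i$, so that each layer is the vertex set of a convex polygon (a point or a segment if $m_k\leq2$). With $M=M_{k-1}$, let $z_{M+1},z_{M+3},\dots$ lie on the upper boundary and $z_{M+2},z_{M+4},\dots$ on the lower boundary.

Let $A$ be the following embedded arc, which visits the layers in order. In each layer it runs clockwise along the polygon through
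\[z_{M+1},z_{M+3},\dots,z_{M+4},z_{M+2}.\]
It then passes below the polygon, with increasing real part, to the first point of the next layer. Let $b_1,\dots,b_{p-1}$ be the half twists along the consecutive segments of $A$. Any two embedded chains through all base points differ by a mapping class. So there is an $h$ with $b_i=h\s_ih^{-1}$ for all $i$.

Let $M=M_{k-1}$ and $j\in\{M,M+1\}$. The part of $A$ through its first $j$ points lies in the half-plane ${\rm Re}\,z\leq j$ and contains $z_1,\dots,z_j$. Hence $h$ commutes with $\Delta_j^2$, and therefore with $J_M=\Delta_{M+1}^2\Delta_M^{-2}$.

In the product $b_{M+1}\cdots b_{M_k-1}$, the first point of the layer travels to the last one on the right-hand side of $A$, which is the inside of the polygon. Every other point of the layer moves back one step along $A$. So this product rotates the polygon counterclockwise by one vertex. Projected to the real axis, the upper points move left, the lower points move right, and the resulting word is $H_kH_k'$. This proves $h\rho_kh^{-1}=\theta_k$.

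Each segment of $A$ is monotone in the real part. Suppose that it joins $z_i$ and $z_j$ with $i<j$. Pull its two ends together until they are adjacent. This writes the half twist, or its inverse, as $u\s_l^{\pm1}u^{-1}$, where $u$ has length $j-i-1$ and $l$ is any index with $i\leq l<j$. The words $u$ and $u^{-1}$ together contain exactly $j-i-1$ wrong letters. If $j-i\geq2$, we can choose $l$ so that the middle letter is not wrong. So at most $\max(1,j-i-1)$ wrong letters are needed. We have $j-i\leq2$ for segments within a layer, and $j-i\leq m_k$ for the segment that leaves the $k$-th layer.
\end{proof}

Now we use the circling strands of the outer layers. For a braid $\beta$ and $l\geq0$, let $c_l(\beta)$ be the minimum of
\[e(u_0)+\bar e(v_1)+e(u_1)+\dots+\bar e(v_l)+e(u_l)\]
over all factorizations $\beta=u_0v_1u_1\cdots v_lu_l$ into words, which may be empty. Thus $c_0(\beta)$ is the least number of wrong letters in a word for $\beta$. When $\beta\in B_M$, we use words in the generators of $B_M$.

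\begin{lemma}\label{lem:cover}
Let $M=M_{k-1}$ and $\beta\in B_M$. If $n\leq l$ or $m_k=1$, then
\[c_l(\beta\theta_k^n)\leq c_{l+n}(\beta)+nM.\]
\end{lemma}
\begin{proof}
We first factor $\theta_k^n$ at a cost of at most $nM$. All factors not mentioned are empty.
\begin{itemize}
\item If $m_k=1$, take $u_0=J_M^n$. The cost is $2\lfloor M/2\rfloor n$.
\item If $n\leq l$ and $M$ is odd, take $u_{s-1}=J_MH_k$ and $v_s=H_k'$ for $s=1,\dots,n$. Here $e(J_MH_k)=M-1$ and $\bar e(H_k')=0$.
\item If $n\leq l$ and $M$ is even,take $v_s=J_MH_k$ and $u_s=H_k'$ for $s=1,\dots,n$. Here $\bar e(J_MH_k)=M$ and $e(H_k')=0$.
\end{itemize}
A factor that contains $j$ copies of $J_M$ has $2j+1$ \emph{slots}. There are $j$ inner slots, one between each $L_M$ and the following $R_M$. There are $j+1$ outer slots, before, between and after the copies of $J_M$. In total there are $2(l+n)+1$ slots.

Let $\gamma$ be a word in the generators of $B_M$. It commutes with $H_k$ and $H_k'$. So, by~\eqref{eq:slot}, inserting $\gamma$ into an outer slot, or $\sh(\gamma)$ into an inner slot, multiplies the whole braid by $\gamma$.

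In a factor $u_s$, the added cost is $e(\gamma)$ for an outer slot and $\bar e(\gamma)$ for an inner slot. In a factor $v_s$, it is the other way round. Every factor begins and ends with an outer slot. So the costs of consecutive slots alternate as $e,\bar e,e,\dots,e$. It remains to insert, in order, the $2(l+n)+1$ factors of an optimal factorization of $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
We let each layer take half of the remaining strands. Put $p_0=p$ and $p_k=\lceil p_{k-1}/2\rceil$, until $p_{r-1}=1$. Put $p_r=0$ and $M_k=p-p_k$. Then $m_r=1$, and $m_k\leq p_k$ for $k<r$. By~\eqref{eq:nk},
\[l_k:=n_{k+1}+\dots+n_r=\lceil p_kq/p\rceil.\]
For $k<r$, it follows that $n_k\leq\lceil m_kq/p\rceil\leq l_k$. So Lemma~\ref{lem:cover} applies with $n=n_k$ and $l=l_k$ for each $k=r,\dots,1$. This gives
\[c_0(\theta_1^{n_1}\cdots\theta_r^{n_r})\leq\sum_kn_kM_{k-1}=\sum_km_kl_k\leq\frac qp\,G(p)+p,\]
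where $G(p)=\sum_km_kp_k$.

We have $G(1)=0$ and $G(p)=\lfloor p^2/4\rfloor+G(\lceil p/2\rceil)$. Induction gives $G(p)\leq p(p+1)/3$, because
\begin{align*}
t^2+\frac{t(t+1)}3&\leq\frac{2t(2t+1)}3,\\
t(t+1)+\frac{(t+1)(t+2)}3&=\frac{(2t+1)(2t+2)}3.
\end{align*}

By Lemmas~\ref{lem:sort} and~\ref{lem:zigzag}, $\delta^q$ is conjugate to $\theta_1^{n_1}\cdots\theta_r^{n_r}\cdot h\kappa h^{-1}$. By the same lemmas, $h\kappa h^{-1}$ has a word with at most $3(p-r)+2\sum_km_k\leq5p$ wrong letters. The total is at most $(p+1)q/3+6p$.
\end{proof}

\subsection{The knot $T_{5,6}$}
Here we allow isotopies between the crossing changes. The first step is of the kind used for Gordian adjacency in~\cite{Fel}.

\begin{prop}\label{prop:56}
Four crossing changes turn $T_{5,6}$ into $T_{2,7}\,\#\,T_{2,7}$.
\end{prop}
\begin{proof}
Deleting a square $\s_i^2$ is one crossing change. Since $J_M\s_M=\s_MJ_{M-1}\s_M^2$, one crossing change turns $J_M\delta$ into $\delta J_{M-1}$. The knot $T_{5,6}$ is the closure of $J_1J_2J_3J_4\delta$, and the $J_M$ commute. So three crossing changes lead to the closure of $J_1^3J_4\delta$.

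Write $a,b,c,d$ for $\s_1,\dots,\s_4$, and write $\sim$ for conjugation and destabilization. We use that $J_4$ commutes with $abc$, and that $xyx^k=y^kxy$ for adjacent generators $x$ and $y$. Then
\begin{align*}
J_1^3J_4\delta&=a^7b\,(cdc)\,ba^2b\,cd^2=d\,a^7bcba^2b\,dcd^2\\
&\sim a^7bcba^2b\,(dcd^3)=a^7bcba^2b\,c^3dc\\
&\sim a^7(bcb)a^2bc^4=c\,a^7ba^2\,cbc^4\\
&\sim a^7ba^2(cbc^5)=a^7ba^2b^5cb\sim a^7ba^2b^6.
\end{align*}
Deleting $a^2$ leaves $a^7b^7$, whose closure is $T_{2,7}\,\#\,T_{2,7}$.
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Propositions~\ref{prop:lower} and~\ref{prop:all} together with~\eqref{eq:wrong}. Part (c) follows from Proposition~\ref{prop:56}, since $\lambda(5,6)=4$.

For (b), fix $0<i<p$ coprime to $p$. The knot $T_{p,i+np}$ is the closure of $\Delta_p^{2n}\delta^i$. So Proposition~\ref{prop:lower} and~\eqref{eq:wrong} give
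\[n\left\lfloor\frac{(p-1)^2}4\right\rfloor\leq\alt(T_{p,i+np})\leq\dalt(T_{p,i+np})\leq W_p(n)+\frac{p^2}2.\]
It remains to bound $\alpha_p$. Summing Proposition~\ref{prop:rec} from $3$ to $p-1$ yields
\[(p-3)\,\alpha_p\leq\sum_{j=3}^{p-1}(j-1)(j-2)=\frac{(p-1)(p-2)(p-3)}3.\]
For $p=6$ this reads $3\alpha_6\leq20$. However, by~\cite[Lemma~6]{BFLZ}, the braid $\delta^{2m+1}\in B_6$ has a positive word with $2m+2$ even generators, for every $m\geq0$. Hence $W_6(n)\leq6n+2$ and $3\alpha_6\leq18$. Starting the summation at $6$ therefore lowers the bound for $(p-3)\alpha_p$ by $2$, for all $p\geq6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $p<q$. For $p\leq4$, we have $\alt(T_{p,q})=\lambda(p,q)$ by~\cite{FPZ}. For $p\geq5$, Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}(a) give
\[\frac{\alt(T_{p,q})}{\lambda(p,q)}\leq\frac43\cdot\frac{p+19}{p-2}\cdot\frac q{q-2}.\]
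This is at most $\frac43+\varepsilon$ once $p$ is large. For each of the finitely many remaining $p$, Theorem~\ref{thm:main}(b) bounds the upper limit of the ratio, as $q\to\infty$, by
\[\frac{(p-1)(p-2)}{3\lfloor(p-1)^2/4\rfloor}<\frac43.\qedhere\]
\end{proof}

\section{Perspectives}\label{sec:persp}
The statement one would like to have is the following. A positive answer would imply $a_p=\lfloor(p-1)^2/4\rfloor$ for all $p$. We can neither prove nor disprove it.

\begin{question}
Is $\alt(K)=\tau(K)+\upsilon(K)$ for every positive torus knot $K$? In particular, is $a_7=9$?
\end{question}

The constant $\frac13$ reflects that our diagrams consist mostly of triangles and hexagons, like the line arrangements of F\"uredi and Pal\'asti~\cite{FP}. For a single full twist, positive words cannot improve this constant.

To see this, let $w$ be a positive word for $\Delta_p^2$ with $p\geq3$. Its closure projects to a simple arrangement of $p$ pseudocircles, any two of which cross twice. Such an arrangement has at most $2p-2$ digons~\cite[Theorem~1]{ADKPR}. There are $p(p-1)-e(w)$ regions that lie between consecutive occurrences of the same odd generator. Each of them is a digon or has a corner at an even letter, and every even letter is a corner of at most two of them. Hence
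\[e(w)\geq\frac{(p-1)(p-2)}3.\]

This is a statement about one class of diagrams, and it is not a lower bound for the alternating number. It does suggest that a positive answer to the question would need isotopies between the crossing changes, as in Proposition~\ref{prop:56}.

\end{document}
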